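# The versal base and the smoothing components of cones over hyperelliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stevens proved that the cone over a hyperelliptic curve of genus $g$ and degree $4g+4$ has $2^{2g+1}$ smoothing components. We treat degrees $d\ge 2g+3$. We find equations for the negative-weight base space for every polarisation, and deduce Stevens' conjecture that it is a complete intersection. We determine the entire versal base as a scheme under an explicit condition, which holds for general polarisations of degree at least $3g+5$. Finally we prove a formula for the number of smoothing components. It holds for every polarisation if $3d>8g+28$, and for the general polarised hyperelliptic curve in every degree, apart from eleven pairs $(g,d)$.

## 1. Results

We work over $\mathbb C$. Let $C$ be the hyperelliptic curve $y^2=\prod_{i=1}^{2g+2}(x-a_i)$ of genus $g\ge2$, with double cover $\pi:C\to\mathbb P^1$ and Weierstrass points $P_i$. Put $A=\pi^*\mathcal O(1)$. Then $K=K_C=(g-1)A$ and $W=\sum P_i\sim(g+1)A$.

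Let $L$ be a line bundle of degree $d\ge 2g+3$, and put
$$R=\bigoplus_{k\ge0}H^0(kL),\qquad X=\operatorname{Spec}R,\qquad M=(2g+2)A-L,\qquad n=\deg M=4g+4-d .$$
Let $B$ be the base of the semi-universal deformation of the vertex of $X$. Let $B^-$ be its negative-weight part, and $\sigma(C,L)$ the number of smoothing components of $B$.

### Previous results

* Stevens [St1, (3.7)] proved that $\sigma=2^{2g+1}$ for $d=4g+4$, unless $g=3$ and $L=4K$. In [St1, (3.17)] he conjectured that $B^-$ is a complete intersection of dimension $4g+5-d$ for $2g+4\le d\le4g+5$. He proved this for $d=4g+4$ and $4g+5$, and sketched the case $d=4g+3$. In [St2, §3] he derived closed formulas for the base equations and solved them for high multiples of $A$.
* Tendian [Te] showed that $X$ is not smoothable for $d>4g+4$. For $d>\max(4g-4,3g+6)$, with $d>25$ if $g=6$, he showed that all smoothing components come from conic bundles, and found their dimension; see [St1, (3.3)].
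* Ciliberto and Dedieu [CD], extending work of Castelnuovo, showed that for $d\ge2g+3$ the surfaces with hyperplane section $C$, other than cones, are ruled by conics. They proved that all ribbons on $(C,L)$ are integrable for $d=2g+3$, and that this fails for general $(C,L)$ when $d>2g+3$.
* Park and Shin [PS] give a general procedure for obtaining equations of the base of a normal surface singularity.

### New results

Let $Q\subset\mathbb C^{2g+2}$ be the scheme defined by
$$h_k:=\sum_{i=1}^{2g+2}a_i^k\,s_i^2=0,\qquad 0\le k\le d-2g-4 .$$

**Theorem A.** *For every $(C,L)$ we have $B^-\cong Q$. In particular $B^-$ depends only on $C$ and $d$. For $d\le4g+4$ it is the cone over a smooth complete intersection of $d-2g-3$ quadrics in $\mathbb P^{2g+1}$. For $d\ge4g+5$ its ideal is $(s_1^2,\dots,s_{2g+2}^2)$.*

This proves Stevens' conjecture. The new range is $2g+4\le d\le 4g+3$.

**Theorem B.** *Suppose $h^0(M)=0$. Then $B$ is the germ in $\mathbb C^{2g-1}\times\mathbb C^g\times\mathbb C^{g-2}\times\mathbb C^{2g+2}$ defined by*
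$$w_js_i=0\quad(\text{all }i,j),\qquad \sum_i a_i^ks_i^2=0\quad(0\le k\le d-2g-4).$$
*Here $a_1,\dots,a_{2g-1}$ vary in the first factor, the other three $a_i$ are fixed, and $w_j$ and $s_i$ are the coordinates of the last two factors.*

*For $g\ge4$ and arbitrary $L$, the base $B$ is reduced if and only if $d\le4g+4$ and $h^0(M)=0$.*

The hypothesis $h^0(M)=0$ holds for general $L$ when $d\ge3g+5$. In Stevens' degree $4g+4$ it holds for every $L$ but one.

To count components, put $\varepsilon=1$ if $d\le4g+3$, $\varepsilon=2^{2g+1}$ if $d=4g+4$, and $\varepsilon=0$ if $d\ge 4g+5$. Define $\tau(C,L)$ as follows.

* For $g=2$, put $\tau=0$.
* For $g=3$, put $\tau=1$ if $h^0(M)>0$, and $\tau=0$ otherwise.
* For $g\ge4$, let $\tau$ be the number of connected components of
$$\Sigma=\{p\in C: h^0(M-A-(g-4)p)>0\}.$$
If $g=6$, add the number of indices $i$ with $h^0(M-3P_i)>0$.

**Theorem C.** *We have $\sigma(C,L)=\varepsilon+\tau(C,L)$ in each of the following cases:*

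(a) *$h^0(2K-L)=0$;*

(b) *$3d>8g+28$;*

(c) *$(C,L)$ is a general polarised hyperelliptic curve, and $(g,d)$ is not one of*
$$(7,17),\ (8,19),\ (8,20),\ (9,21),\ (9,22),\ (9,23),\ (10,23),\ (10,24),\ (10,25),\ (11,25),\ (12,27).$$

**Corollary D.** *In case (c), for $g\ge4$ and $g\neq6$, the number of smoothing components is:*

| $d$ | $2g+3,\dots,2g+6$ | $2g+7$ | $2g+8,\dots,4g+3$ | $4g+4$ | $\ge4g+5$ |
|---|---|---|---|---|---|
| $\sigma$ | $2$ | $1+g(g-4)^2$ | $1$ | $2^{2g+1}$ | $0$ |

*For $g=6$, add $14$ to the first two entries.*

We make no claim about $\sigma$ outside cases (a)–(c).

### Standard facts used

**(F1)** $R$ is generated in degree one, and its ideal is generated by quadrics whose syzygies are generated by linear ones [Gr]. By [St1, §1], $T^1_X(\nu)=0$ for $\nu\le-2$ and $\dim T^1_X(-1)=2g+2$. Also $T^1_X(0)$ is the space of first-order deformations of $(C,L)$, and $T^1_X(\nu)=H^0(2K-\nu L)^*$ for $\nu\ge1$.

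**(F2)** The formal semi-universal deformation of $X$ can be chosen $\mathbb G_m$-equivariant. Equivariant deformations are induced from it by equivariant maps [Pi].

**(F3)** Versality is open. Thus $B$ is, at each point near the origin, smooth over the product of the semi-universal bases of the singularities of the fibre [Po].

**(F4)** Rational surface singularities are smoothable [Ar], and deform only to rational singularities [El]. By openness of versality, all components of their base spaces are smoothing components.

## 2. The scheme of extensions

We use a relative form of Pinkham's description of negative-weight deformations by projective surfaces.

Let $U$ be an étale chart of the moduli stack $\mathcal M_g$ at $[C]$, over which the universal curve has a section. Let $T$ be an affine neighbourhood of $0=(C,L)$ in the relative Picard scheme, shrunk when necessary. It carries a family $(\mathcal C,\mathcal L)$ with section ring $\mathcal R$. The hyperelliptic locus $T_h\subset T$ is smooth, of dimension $3g-1$ and codimension $g-2$.

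An *extension* over an $\mathcal O(T)$-algebra $\Lambda$ is a nonnegatively graded $\Lambda[t]$-algebra $\mathcal A$, with $t$ a nonzerodivisor of degree one, together with an isomorphism $\mathcal A/t\mathcal A\cong\mathcal R\otimes\Lambda$.

Over a point $b\in T$, the surface $S=\operatorname{Proj}\mathcal A$ is arithmetically Cohen–Macaulay with hyperplane section $C_b$, and $\mathcal A=\bigoplus H^0(S,kC_b)$. Conversely, let $S$ be a projective surface with $H^1(\mathcal O_S)=0$, containing $C_b$ as an ample Cartier divisor with normal bundle $L_b$. Then $H^1(S,kC_b)=0$ for all $k\ge 0$, so this ring is an extension. The same holds in flat families.

**Lemma 1.** *Isomorphism classes of extensions are represented by a closed subcone $\mathcal E$ of a vector bundle over $T$.*

*Proof.* Choose generators $z$ of $\mathcal R$, a basis $f$ of its quadrics, and a matrix $r$ of generating linear syzygies. An extension has equations $f+tf_1+t^2f_2$, with $f_1$ linear in $z$ and $f_2$ constant. The element $t$ is a nonzerodivisor exactly when the syzygies lift. This means that for some constant matrix $r_1$,
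$$f_1r+fr_1=0,\qquad f_2r+f_1r_1=0,\qquad f_2r_1=0. \tag{1}$$
The only choice made is that of the lifts of $z$. Replacing $z$ by $z+ct$ changes $f_1$ by the derivative $\partial_cf$.

The following maps are injective at each point of $T$, hence split injective:

* $r_1\mapsto fr_1$, because the quadrics are independent;
* $f_2\mapsto f_2r$, because a constant vector killing the Koszul syzygies is zero;
* $c\mapsto\partial_cf$, because the vertex is an isolated singularity.

Require $f_1$ to lie in a fixed complement of the image of the third map. This removes the choice. Then (1) determines $r_1$ and $f_2$, and imposes homogeneous equations of degrees $1$, $2$ and $3$ on $f_1$. These define $\mathcal E$. ∎

The fibre $\mathcal E_0$ lies in $T^1_X(-1)$. Let $\mathcal E_0^{(2)}\subset T^1_X(-1)$ be defined by the quadratic equations alone. Its points are the classes that lift to flat graded algebras over $\mathbb C[t]/t^3$. The scheme $\mathbb P\mathcal E$ is projective over $T$, and parametrises the pairs $S\supset C_b$ in which $S$ is not the cone.

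Give $z$ weight $1$, so that coordinates on $T^1_X(\nu)$ have weight $-\nu$.

**Lemma 2.** *The family $\{t=1\}$ over $\mathcal E$ is induced by a closed embedding $(\mathcal E,0)\subset B$. There is a $\mathbb G_m$-action on the completed semi-universal family for which $\widehat{\mathcal E}\subset\widehat B$ is defined by the homogeneous elements of negative weight. In particular $B^-=\mathcal E_0$, and $B=(\mathcal E,0)$ if $h^0(2K-L)=0$.*

*Proof.* Let $O$ be the equivariant base ring of (F2), and $O^+$ its quotient by the elements of negative weight. By (F2), the family over $\widehat{\mathcal E}$ is induced from $O^+$.

Conversely, the equations and syzygies over $O^+$ have the form $f+f_1+f_2$ and $r+r_1$, where the subscript is the weight of the coefficients. The weight-zero part is a deformation of $(C,L)$, so it is induced from $T$. The other terms satisfy (1). Hence this family is induced from $\widehat{\mathcal E}$.

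Both Kodaira–Spencer maps are isomorphisms onto $T^1_X(0)\oplus T^1_X(-1)$. Therefore $\widehat{\mathcal E}\cong\operatorname{Spf}O^+$.

An analytic classifying map $(\mathcal E,0)\to B$ is injective on tangent spaces, so it is a closed embedding. By versality, $\widehat{\mathcal E}\to\operatorname{Spf}O$ extends to a classifying map $\widehat B\to\operatorname{Spf}O$. This map is an isomorphism, and we transport the action along it. The last assertion follows from (F1). ∎

## 3. Proof of Theorem A

### 3.1. A family over $Q$

Let $E=\pi_*L$. It has rank two and degree $d-g-1$. It is ample because $H^1(L-2A)=0$.

The curve $C\subset\mathbb P(E)$ is defined by the line bundle $N=\ker(\operatorname{Sym}^2E\to\pi_*L^2)$, which has degree $e=d-2g-2>0$. The graded pieces of $\operatorname{Sym}E/(N)$ are $\mathcal O$ and $\pi_*L^k$ for $k\ge1$. They have vanishing $H^1$, and their global sections form $R$.

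Identify $N$ with $\mathcal O(e\infty)$, and let $q$ be its standard generator on $\mathbb A^1$. The function $\zeta=y^2$ is a local parameter at each $a_i$. Choose a generator $u$ of $L$ at $P_i$ and put $v=yu$. Near $a_i$, the pair $u,v$ is a basis of $E$, and $q_i=v^2-\zeta u^2$ generates $N$. Scale $u$ so that $(q/q_i)(a_i)=\zeta'(a_i)$.

For $s\in\mathbb C^{2g+2}$, define a rational homomorphism $\gamma:N\to\mathcal O$ by
$$\gamma(q)=\sum_i\frac{s_i^2}{x-a_i}=\sum_{k\ge0}h_k(s)\,x^{-k-1}.$$
It is regular at infinity exactly when $h_0=\dots=h_{e-2}=0$, that is, on $Q$. There $\gamma$ is a section of $N^{-1}(\sum a_i)\cong\mathcal O(n)$. By our scaling, $\gamma(q_i)=s_i^2/\zeta+\gamma_i$ with $\gamma_i$ regular at $a_i$.

Define a sheaf $\mathcal S$ of graded algebras on $\mathbb P^1\times Q$ as follows. Away from the $a_i$, it is the quotient of $\operatorname{Sym}(E\oplus\mathcal Ot)$ by the elements $m+\gamma(m)t^2$, for $m\in N$. Near $a_i$, it is generated by $t$, $v$ and $u'=u-s_it/\zeta$, with the relation
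$$v^2-\zeta u'^2-2s_itu'+\gamma_it^2=0. \tag{2}$$
The left side equals $q_i+\gamma(q_i)t^2$, so the two descriptions glue.

The element $t$ is a nonzerodivisor, and $\mathcal S/t\mathcal S$ is the pull-back of $\operatorname{Sym}E/(N)$. By the vanishing of $H^1$, the ring $H^0(\mathcal S)$ is an extension over $Q$. Its classifying map $Q\to\mathcal E_0$ is equivariant. It is therefore the restriction of a linear map
$$\kappa:\mathbb C^{2g+2}\to T^1_X(-1).$$

### 3.2. The map $\kappa$ is bijective

Modulo $t^2$ the construction makes sense for every $s$, and gives $\kappa(s)$. It yields a double structure $C_1$ on $C$ and a map $\rho:C_1\to\mathbb P^1$ extending $\pi$. Such a map is unique, since two of them differ by an element of $H^0(2A-L)=0$. By (2), in the cotangent space of $C_1$ at $P_i$,
$$d(\rho^*\zeta)=-2s_i\,d(t/u). \tag{3}$$

If $\kappa(s)=0$, then $C_1$ retracts onto $C$, and $\rho$ factors through the retraction. Since $\pi$ ramifies at $P_i$, (3) gives $s_i=0$. So $\kappa$ is injective, and it is bijective by (F1).

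We now have $Q\subset\mathcal E_0\subset\mathcal E_0^{(2)}\subset\mathbb C^{2g+2}$.

### 3.3. Every point $s$ of $\mathcal E_0^{(2)}$ lies in $Q$

Let $\mathcal A$ be a corresponding algebra over $\mathbb C[t]/t^3$. Put $C_j=\operatorname{Proj}\mathcal A/t^{j+1}$.

*The map $\rho$ extends to $C_2$.* Every section of $\mathcal O_{C_1}(2)$ comes from $\mathcal A_2$, so it lifts to $C_2$. Hence $t^2:H^1(\mathcal O_C)\to H^1(\mathcal O_{C_2}(2))$ is injective. Dually, $H^0(\omega_{C_2}(-2))\to H^0(K)$ is surjective. Thus the canonical map of $C$ extends to a map $C_2\to\mathbb P^{g-1}$.

The canonical image $\Gamma$ of $C$ is a rational normal curve, with normal bundle $N_\Gamma=\mathcal O_{\mathbb P^1}(g+1)^{g-2}$. If $C_{j-1}$ maps into $\Gamma$, then pulling back the ideal of $\Gamma$ to $C_j$ gives a homomorphism $\pi^*N_\Gamma^*\to L^{-j}$. This vanishes because $d>2g+2$. So we obtain $\rho:C_2\to\Gamma=\mathbb P^1$.

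*The bundle $E$ lifts.* Let $E'\subset\rho_*\mathcal O_{C_2}(1)$ be the $\mathcal O_{\mathbb P^1}$-submodule generated by $\mathcal A_1$. The kernel of $H^0(E)\otimes\mathcal O\to E$ is a sum of copies of $\mathcal O(-1)$. The kernel of $\rho_*\mathcal O_{C_2}(1)/\mathcal Ot\to E$ is filtered by $\pi_*\mathcal O_C/\mathcal O=\mathcal O(-g-1)$ and $\pi_*L^{-1}$. Neither receives a nonzero map from $\mathcal O(-1)$. Hence $E'/\mathcal Ot=E$.

*The equation lifts.* Filter the map $\operatorname{Sym}^2E'\to\rho_*\mathcal O_{C_2}(2)$ by powers of $t$. Its graded pieces are
$$\operatorname{Sym}^2E\twoheadrightarrow\pi_*L^2,\qquad E\xrightarrow{\sim}\pi_*L,\qquad \mathcal O\hookrightarrow\pi_*\mathcal O_C.$$
Since $\operatorname{Hom}(N,\mathcal O(-g-1))=0$, the snake lemma shows that its kernel maps isomorphically onto $N$.

*Completing the square.* Away from the $a_i$, the quadratic form spanning $N$ is nondegenerate. So there is a unique splitting of $E'$ in which the lifted equations read $m+\gamma(m)t^2$, with $\gamma:N\to\mathcal O$ regular there.

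Near $a_i$, for suitable lifts of $u$ and $v$, the lift of $q_i$ is $v^2-\zeta u^2-2\beta tu+ct^2$ with $\beta,c$ regular. Therefore $\gamma(q_i)=c+\beta^2/\zeta$. By (3), $\beta(a_i)=s_i$.

Thus $\gamma(q)$ has at most simple poles, with residues $s_i^2$, and it vanishes to order at least $e$ at infinity. So $s\in Q$.

### 3.4. Conclusion

If $d\ge4g+5$, the Vandermonde determinant shows that the ideal of $Q$ is $(s_1^2,\dots,s_{2g+2}^2)$.

Otherwise put $c=d-2g-3\le2g+1$. By the same determinant, a nonzero point of $Q$ has more than $c$ nonzero coordinates. So the Jacobian matrix $(2a_i^ks_i)$ has rank $c$ there, and $\mathbb PQ$ is a smooth complete intersection of dimension $n$.

In both cases the space of quadrics in the ideal of $Q$ has dimension $\operatorname{codim}Q$. The quadrics defining $\mathcal E_0^{(2)}$ form a subspace, which by 3.3 has the same zero set. By Krull's height theorem the two spaces coincide. Hence $Q=\mathcal E_0=B^-$. ∎

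The construction in 3.1 can be made analytically locally over $T_h$, with the $a_i$ varying. It gives a map from the flat family of the cones $Q$ to $\mathcal E|_{T_h}$, which is an isomorphism on fibres. Applying Nakayama's lemma in each degree, we get, locally on $T_h$,
$$\mathcal E|_{T_h}\cong\{h_0=\dots=h_{d-2g-4}=0\}\subset T_h\times\mathbb C^{2g+2}. \tag{4}$$
In particular $\mathbb P\mathcal E|_{T_h}$ is smooth over $T_h$.

## 4. The surfaces

Let $0\ne s\in Q$, so that $\gamma\neq0$. Put $E'=\mathcal S_1$. Let $Y=\operatorname{Proj}\mathcal S\subset\mathbb P(E')$ be the resulting conic bundle, with projection $\rho$ and fibre class $F$. The extension is $S=\operatorname{Proj}\bigoplus H^0(Y,kC)$.

Consider the condition

**(V)** $h^0\big((g-3)A+\sum_{i\in I}P_i-L\big)=0$ for every set $I$ of at most $n/2$ indices.

It holds in all three cases of Theorem C.

* In case (a), the divisor is at most $(g-3)A+W-L\sim2K-L$.
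* In case (b), its degree is at most $4g-4-3d/2<0$.
* In case (c), its degree is at most $g-9$, there are finitely many $I$, and $L$ is general.

**Lemma 3.**

1. *$S$ is normal with rational singularities.*
2. *If (V) holds, then $H^2(S,T_S(-\log C))=0$.*
3. *If $L$ is general and $s$ is general in any component of $Q$, then $S$ is smooth and $(K_S+C)^2=0$.*

*Proof.* (1) The surface $Y$ is smooth along $C$. On $t=1$ and away from the $a_i$, its equation is a nondegenerate binary quadratic form plus a nonzero function on the base. Over $a_i$, equation (2) shows that $Y$ is smooth if $s_i\ne0$. If $s_i=0$, the equation is $v^2=\zeta u^2-\gamma_i(\zeta)$ with $\gamma_i\not\equiv0$. So $Y$ has only rational double points, of types $A$ and $D$.

Consequently $S$ is normal, and $\varphi:Y\to S$ is birational and an isomorphism near $C$. We have $H^1(\mathcal O_Y)=0$. Since $H^1(kL)=0$ for $k\ge1$, descending induction on $k$ gives $H^2(\mathcal O_S(k))=0$ for $k\ge0$. The Leray sequence now gives $R^1\varphi_*\mathcal O_Y=0$.

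(2) Let $Y^\circ$ be a smooth Zariski neighbourhood of $C$ on which $\varphi$ is an isomorphism. By duality, it suffices to show that every section $\eta$ of $\Omega^1(\log C)\otimes K_Y$ on $Y^\circ$ is zero. Note that a line bundle on $Y^\circ$ has no sections if its restriction to $C$ has none. Indeed, take the leading term of a section along $C$, and use that $L$ is effective.

The residue of $\eta$ lies in $H^0(K-L)=0$, so $\eta$ is a section of $\Omega^1\otimes K_Y$. Its wedge product with $d\rho$ is a section of $2K_Y+2F$. This bundle has degree $4g-2d<0$ on $C$, so the product vanishes.

Thus $\eta$ lies in the saturation of $\rho^*\Omega^1_{\mathbb P^1}\otimes K_Y$. This saturation is $K_Y-2F+\sum_{i\in I}F_i$, where the $2F_i$ are the nonreduced fibres. By (2), such a fibre lies over a point $a_i$ at which $\gamma\in H^0(\mathcal O(n))$ vanishes at least twice. Hence $|I|\le n/2$. The restriction of this bundle to $C$ is the bundle in (V), so $\eta=0$.

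(3) The map $s\mapsto\gamma$ is finite, and $Q$ has pure dimension $n+1$. So for general $s$, the section $\gamma$ has simple zeros away from the $a_i$, and $Y$ is smooth.

Suppose that $0\to\mathcal Ot\to E'\to E\to0$ splits. As $\operatorname{Hom}(N,\mathcal O)=0$, the equation of $Y$ is then
$$m+t\,\ell(m)=0\quad(m\in N),\qquad \ell\in\operatorname{Hom}(N,E)=H^0(L-eA)=H^0(\iota^*M), \tag{5}$$
where $\iota$ is the hyperelliptic involution. For general $L$ we have $h^0(M)\le n<\dim Q$. So for general $s$ the sequence does not split.

Then $E'$ is globally generated and has no trivial quotient, so it is ample and $S=Y$. By adjunction, $K_Y+C$ is a pull-back from $\mathbb P^1$. ∎

## 5. Proof of Theorem B

Assume $h^0(M)=0$. Since $2K-L=M-4A$, Lemma 2 gives $B=(\mathcal E,0)$. Let $J$ be the ideal of $T_h$. We first show that $J$ kills the linear coordinates of $\mathcal E$. We may assume $g\ge3$, and we work over $\mathcal O_{T,0}$.

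Let $\omega=\omega_{\mathcal C/T}$, and let $\Delta\subset\mathcal C\times_T\mathcal C$ be the diagonal. Put
$$\mathcal F=\operatorname{coker}\big(H^0(\mathcal L)\otimes H^0(\omega)\to H^0(2\Delta,\mathcal L\boxtimes\omega)\big).$$
Write $\mathcal P^1$ for relative principal parts. The target equals both $H^0(\mathcal P^1(\omega)\otimes\mathcal L)$ and $H^0(\mathcal P^1(\mathcal L)\otimes\omega)$. This is the interchange of $K$ and $L$ used by Mumford and in [St1, (1.13)].

**Step 1: $J\mathcal F=0$.** Let $\mathcal V$ be the kernel of $H^0(\omega)\otimes\mathcal O\to\omega$. The jet map $j:H^0(\omega)\otimes\mathcal O\to\mathcal P^1(\omega)$ induces $\phi:\mathcal V\to\omega^2$. The maps $j$ and $\phi$ have the same kernel $\mathcal K$. They also have the same cokernel $\omega^2|_{\mathcal W}$, where $\mathcal W$ is the zero scheme of $\phi$.

Over $\mathcal W$, the map $j$ has constant rank one. So twice the tautological point defines a family of $g^1_2$'s, and $\mathcal W\to U$ factors through the relative scheme $\mathcal G^1_2$. That scheme is smooth [ACG, XXI §6], hence reduced. Thus $J\mathcal O_{\mathcal W}=0$.

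On $C$, the map $\phi$ is the twisted codifferential of the canonical map. Its zero divisor is $W$, and its kernel is
$$\mathcal K_0=\pi^*N_\Gamma^*\otimes K=\mathcal O(-2A)^{g-2}.$$
Choose a local basis $e_1,\dots,e_{g-1}$ of $\mathcal V$ such that $e_2,\dots,e_{g-1}$ restrict to a basis of $\mathcal K_0$. Let $\phi_k$ be the components of $\phi$. The Koszul elements $\phi_1e_k-\phi_ke_1$ lie in $\mathcal K$, and they restrict to generators of $\mathcal K_0(-W)$.

So the image of $\mathcal K|_C\to\mathcal K_0$ contains $\mathcal K_0(-W)$. The kernel of this map is supported on $W$. It follows that $H^1(\mathcal K|_C\otimes L)$ is a quotient of
$$H^1(\mathcal K_0(-W)\otimes L)=H^1(L-(g+3)A)^{g-2}=\big(H^0(M)^*\big)^{g-2}=0 .$$
Top cohomology commutes with base change, so $H^1(\mathcal K\otimes\mathcal L)=0$ by Nakayama's lemma. Hence $\mathcal F$ injects into $H^0((\omega^2\otimes\mathcal L)|_{\mathcal W})$, and $J\mathcal F=0$.

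**Step 2: the equations.** Let $\Lambda$ be the coordinate ring of $\mathcal E$, and put $V=H^0(\mathcal L)$. Consider the sequence
$$0\to\mathcal P^1(\mathcal L)^*\to V^*\otimes\mathcal O\to N_{\mathcal C/\mathbb P(V)}(-1)\to0$$
on $\mathcal C_\Lambda$. Together with relative duality, it gives
$$H^0\big(\mathcal C_\Lambda,N_{\mathcal C/\mathbb P(V)}(-1)\big)/(V^*\otimes\Lambda)=\operatorname{Hom}(\mathcal F,\Lambda).$$
So $J$ kills the class of the universal $f_1$ modulo the vectors $\partial_cf$. Since $f_1$ lies in a complement of these vectors, $Jf_1=0$. The coefficients of $f_1$ generate $\Lambda_1$, so $J\Lambda_1=0$.

Choose analytic coordinates with $T=T_h\times\mathbb C^{g-2}$ and $J=(w_1,\dots,w_{g-2})$. Then $\Lambda_0=\mathcal O_T$, and in positive degrees $\Lambda$ agrees with $\Lambda/J\Lambda$, which is given by (4). This gives the stated equations.

**Step 3: reducedness.** The ideal just found is $(s)\cap(w,h_k)$. It is radical for $d\le4g+4$, and it is not radical for $d\ge4g+5$.

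Now suppose $g\ge4$ and $h^0(M)>0$. We show that $B$ is not reduced. Reducedness is open, so by (F3) we may replace $L$ by an arbitrarily close bundle. We may therefore assume that $\iota^*M$ has a section whose divisor contains no fibre of $\pi$.

This section is a subbundle inclusion $\ell:N\to E$, and (5) defines an extension. The conic bundle (5) contains the section defined by the vanishing of $E$, and is smooth along it. The conormal bundle of this section is $E/\ell(N)$, of degree $g+1$. As $E$ is ample, it is the only curve contracted in $S$.

So $S$ has a point isomorphic to the vertex of the cone over the rational normal curve of degree $g+1\ge5$. The base space of that singularity is nonreduced [Pi, §8]. By (F3) and the $\mathbb G_m$-action, $B$ is nonreduced at points arbitrarily near the origin, hence at the origin. ∎

## 6. A counting principle

The next proposition applies also when $X$ has deformations of positive weight.

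**Proposition 4.** *Assume (V). Every irreducible component of $\mathbb P\mathcal E$ meeting the fibre over $0\in T$ has smooth general member. Moreover, $\sigma(C,L)$ is the number of connected components of the fibre over $0$ of the normalisation of $\mathbb P\mathcal E$.*

*Proof.* **Step 1.** Let $Z$ be an irreducible component of $B$, with normalisation $\widetilde Z$. Let $Q_Z\subset\widetilde Z$ be the preimage of $Q$. We claim that $Q_Z\setminus0$ is nonempty and connected if $Z$ is a smoothing component, and is empty otherwise.

Normalisation commutes with completion. So the action in Lemma 2 lifts to the complete local domain $O'=\widehat{\mathcal O}_{\widetilde Z}$. Its weight-zero part $O'_0$ is a complete noetherian local ring. By Gordan's lemma, $O'_{\ge0}=\bigoplus_{k\ge0}O'_k$ is a finitely generated $O'_0$-algebra.

The ring $\widehat{\mathcal O}_{Q_Z}$ is finite over $\widehat{\mathcal O}_Q$. Up to nilpotents, it is therefore the quotient of $O'$ by all homogeneous nonunits of weight $\le0$. The Proj of the corresponding graded ring has the same underlying space as the closed fibre of
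$$\operatorname{Proj}O'_{\ge0}\to\operatorname{Spec}O'_0.$$
Indeed, if $\alpha$ and $\beta$ have weights $-j<0$ and $k\ge j$, then $(\alpha\beta)^k=(\alpha^k\beta^j)\beta^{k-j}$, and $\alpha^k\beta^j$ is a nonunit of weight zero.

Suppose $O'$ has no nonzero element of positive weight. Then $Q_Z$ is a point. The equations of the family have weight two, so over $O'$ they lie in $(z)^2$. Thus the family has a singular section, and $Z$ is not a smoothing component.

Otherwise $\operatorname{Proj}O'_{\ge0}$ is nonempty, irreducible, and proper over a complete local ring. So its closed fibre is nonempty and connected, and the same holds for $Q_Z\setminus0$. In this case $Z$ is a smoothing component, by Lemma 3(1), (F3) and (F4). This proves the claim.

Hence $\sigma$ is the number of connected components of the preimage of $Q\setminus0$ in the normalisation $\widetilde B$.

**Step 2.** Let $s\in Q\setminus0$ be small, with surface $S$. Let $\mathrm{Def}$ be the product of the semi-universal bases of the singularities of $S$.

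By Lemma 1 and the versality of $T$, the germ $(\mathcal E,s)$ is versal for deformations of the pair $(S,C)$. The obstructions to gluing local deformations of the pair lie in $H^2(T_S(-\log C))$; compare [Wa1, 6.4]. This group vanishes by Lemma 3(2). So $(\mathcal E,s)\to\mathrm{Def}$ is smooth. With (F4), this proves the first assertion.

By (F3), the map $(B,s)\to\mathrm{Def}$ is also smooth. Hence the embedding $(\mathcal E,s)\subset(B,s)$ has the form
$$(\mathcal E,s)\times0\subset(\mathcal E,s)\times\mathbb C^m.$$
So along $Q\setminus0$, the restriction of $\widetilde B$ to $\mathcal E$ is the normalisation of $\mathcal E$. Apply Step 1, and divide by the connected group $\mathbb G_m$. ∎

## 7. Proof of Theorem C

Condition (V) holds, so Proposition 4 applies. Shrink $T$ so that all components of $\mathbb P\mathcal E$ meet the fibre over $0$. As in [CD], we sort the surfaces by their adjoint systems.

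### 7.1. Three kinds of components

Let $S$ be a smooth extension of a pair $(C',L')$. Since $H^1(\mathcal O_S)=0$ and $K_S\cdot C'<0$, the surface $S$ is rational. Put $H=K_S+C'$ and
$$\delta=H^2=K_S^2+4g-4-d. \tag{6}$$

Suppose $C'$ is not hyperelliptic. We use the adjunction theorem of Sommese and Van de Ven [SV]. It says that $|H|$ is base point free if it is nonempty. If moreover $H^2>0$, the connected part of the associated map blows down disjoint lines to distinct points of a smooth surface.

Here $H^0(H)=H^0(K_{C'})$, so the image $S_0\subset\mathbb P^{g-1}$ contains the canonical curve. Being unirational, $S_0$ is a surface. Thus a general member of $|H|$ is a smooth connected curve. Call its genus $g'$.

Adding $2g-2=H(H-K_S)$ and $2g'-2=H(H+K_S)$ gives
$$\delta=g-2+g'>0. \tag{7}$$
Also $h^0(K_S+H)=g'$ and $h^0(2K_S)=0$. Restricting to $C'$ gives
$$h^0(2K_{C'}-L')\ge g'. \tag{8}$$

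So a component of $\mathbb P\mathcal E$ is of one of three kinds. Its general member has $C'$ hyperelliptic, or has $g'=0$, or has $g'\ge1$.

### 7.2. The hyperelliptic components contribute $\varepsilon$

These components lie in $\mathbb P\mathcal E|_{T_h}$.

Conversely, every component of $\mathbb P\mathcal E|_{T_h}$ contains a smooth surface with $\delta=0$, by (4) and Lemma 3(3). All nearby surfaces have $\delta=0$, so their curves $C'$ are hyperelliptic by (7). Hence it is a component of $\mathbb P\mathcal E$.

By (4), $\mathbb P\mathcal E|_{T_h}$ is smooth, with fibre $\mathbb PQ$ over $0$. This complete intersection is connected for $n\ge1$, consists of $2^{2g+1}$ points for $n=0$, and is empty for $n<0$.

### 7.3. The components with $g'=0$ contribute $\tau$

Here $g\ge3$ and $\delta=g-2$. So $S\to S_0$ is birational onto a surface of minimal degree. Such a surface is normal. By the adjunction theorem, $S_0$ is therefore smooth, and $S$ is its blow-up in a reduced divisor $D\subset C'$.

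On $S_0$ we have $C'\sim H-K_{S_0}$. Put $L_0=\mathcal O_{S_0}(C')|_{C'}$, so that $L'=L_0-D$. The classification of surfaces of minimal degree gives the following cases. The last two columns show what the datum and $L_0-L$ become when $C'$ specialises to $C$.

| genus | $S_0$ | datum determining $S_0$ | $L_0$ | datum on $C$ | $L_0-L$ on $C$ |
|---|---|---|---|---|---|
| $3$ | plane | none | $4K_{C'}$ | none | $M$ |
| $4$ | quadric | none | $3K_{C'}$ | none | $M-A$ |
| $\ge5$ | scroll | pencil $G$ of degree $3$ | $3K_{C'}-(g-4)G$ | $A+p$, $p\in C$ | $M-A-(g-4)p$ |
| $6$ | Veronese | theta characteristic $\theta$ with $h^0=3$ | $5\theta$ | $2A+P_i$ | $M-3P_i$ |

Let $\mathcal G\to U$ parametrise all curves, hyperelliptic or not, with such a datum. For $g=6$ take the disjoint union of the two cases. Then $\mathcal G$ is proper over $U$. It is also smooth:

* For $g=3,4$ it is $U$.
* The space $\mathcal G^1_3$ of pencils is smooth of dimension $2g+1$ [ACG, XXI §6].
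* The locus of theta characteristics with $h^0=3$ has codimension at most $3$ [Har]. Its tangent space is the annihilator of the image of the Gaussian map $\bigwedge^2H^0(\theta)\to H^0(2K_{C'})$ [Na]. This map is injective, since every element of $\bigwedge^2\mathbb C^3$ is decomposable. So the locus is smooth of dimension $12$.

The hyperelliptic curves are nowhere dense in $\mathcal G$. In the last two cases, they form loci of dimensions $2g$ and $11$.

Over $\mathcal G$, take the relative symmetric product parametrising effective divisors $D$ of degree $\deg L_0-d$. Map it to the relative Picard scheme by $L_0-D$, and let $\mathcal Y$ be the preimage of $T$. Then $\mathcal Y$ is smooth, and it is proper over $T$.

The fibre $\mathcal Y_0$ maps to $\mathcal G$, and the fibres of this map are the projective spaces $|L_0-L|$. By the table, $\mathcal Y_0$ has exactly $\tau(C,L)$ connected components.

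Let $\mathcal Y^\circ\subset\mathcal Y$ be the open set where $C'$ is not hyperelliptic, $S_0$ is smooth, $D$ is reduced, and $C'$ is ample on $\operatorname{Bl}_DS_0$. We check that it is dense.

At a general point of each component of $\mathcal G$, the surface $S_0$ is smooth and $C'$ is ample on it. For scrolls, this holds because the general trigonal curve lies on a balanced scroll, and meets its directrix in $3\lfloor (g-2)/2\rfloor-g+4>0$ points.

If ampleness fails on the blow-up, then by Nakai's criterion some curve is disjoint from $C'$. Its image in $S_0$ cuts on $C'$ a nonzero divisor supported on $D$. Since $\operatorname{Pic}S_0$ is countable and $g>0$, this is impossible for very general $D$. So $\mathcal Y^\circ$ is dense.

By Lemma 1, the blow-ups define a $T$-morphism $\mathcal Y^\circ\to\mathbb P\mathcal E$. The adjoint map recovers $S_0$ and $D$ from $S$. So this morphism is a bijection onto the open set of smooth surfaces with $C'$ nonhyperelliptic and $g'=0$.

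Therefore $\mathcal Y$ is birational over $T$, component by component, to the normalisation of the union of the components with $g'=0$. Both spaces are normal, and both are proper over $T$. Dominate them by the normalised graph of the birational map. By Zariski's main theorem, their fibres over $0$ have the same number of connected components. This number is $\tau$.

### 7.4. There are no components with $g'\ge1$

Suppose there is one. Its image in $T$ is irreducible and contains $0$. By (8) and semicontinuity,
$$1\le g'\le h^0(2K-L). \tag{9}$$
This settles case (a).

By Hartshorne's theorem [Ha], a smooth curve of genus $g'\ge1$ on a rational surface has self-intersection at most $4g'+4$, unless $g'=1$ and the self-intersection is $9$. Apply this to a general member of $|H|$. With (7), we get
$$g\le3g'+6\qquad\text{or}\qquad(g,g')=(10,1). \tag{10}$$
In both cases $3\delta\ge4g-13$. Since $K_S^2\le9$, equation (6) gives $\delta\le4g+5-d$. Hence $3d\le8g+28$. This settles case (b).

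For case (c) we count moduli. A vector field on $S$ tangent to $C'$ vanishes on $C'$, because $g\ge2$. It is then zero, since $H^0(T_S(-C'))=0$ for an ample curve $C'$ other than a line in the plane [Wa2]. Also $H^2(T_S)=0$ and $H^1(L')=0$. The sequence $0\to T_S(-\log C')\to T_S\to L'\to0$, together with (6) and (7), gives
$$h^1(T_S(-\log C'))=(10-2K_S^2)+(d-g+1)=5g+7-d-2g'.$$

Consider the nonhyperelliptic pairs $(C',L')$ that have a smooth extension with the given $g'$. Lemma 1 applies near any pair of degree $d$. So these pairs form a constructible subset of the moduli space of pairs, of dimension at most $5g+7-d-2g'$.

The closure of this set contains the general hyperelliptic pair, and the hyperelliptic pairs form an irreducible locus of dimension $3g-1$. So the set has dimension at least $3g$. Thus
$$d\le2g+7-2g'. \tag{11}$$

For general $L$, inequality (9) reads $g'\le3g-3-d$. Since $d\ge2g+3$, the inequalities (9)–(11) leave two possibilities:

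* $g'=1$, $g\le10$ and $d\le\min(2g+5,\,3g-4)$;
* $g'=2$, $8\le g\le12$ and $d=2g+3$.

These are the eleven excluded pairs $(g,d)$. Theorem C now follows from Proposition 4. ∎

### 7.5. Proof of Corollary D

The bundle $M-A-(g-4)p$ has degree $m=3g+6-d$. As $p$ varies, it traces a general translate of a fixed map $C\to\operatorname{Pic}^mC$.

If $d\le2g+6$, then $m\ge g$, so $\Sigma=C$.

If $d\ge2g+8$, the effective locus in $\operatorname{Pic}^mC$ is empty or has codimension at least two. So $\Sigma=\emptyset$.

If $d=2g+7$, then $\Sigma$ is the pull-back of a general translate of the theta divisor under $-(g-4)$ times the Abel–Jacobi map. It has degree $g(g-4)^2$, and it is reduced by Kleiman's transversality theorem.

Finally, for $g=6$ the bundle $M-3P_i$ is general of degree $25-d$. It is effective exactly when $d\le19=2g+7$, and then all $14$ Weierstrass points count. ∎
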